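\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\pd}{\partial}
\newcommand{\bD}{\bar D}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\osc}{osc}
\begin{document}
\title{Discrete $p$-harmonic functions on $\Z^2$.\\
Sharp gradient estimates and Liouville theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

Discrete $p$-harmonic functions, for $1<p<\infty$, are the local minimizers of the energy $\sum|u(x)-u(y)|^p$, summed over the edges of a graph. They describe voltages in networks of nonlinear resistors, and are the basic objects of nonlinear potential theory on graphs and groups. On the square lattice $\Z^2$ they satisfy
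\begin{equation}
\sum_{y\sim x}f\bigl(u(y)-u(x)\bigr)=0,\qquad\text{where }f(t)=|t|^{p-2}t.
\label{e11}
\end{equation}
This is the five-point difference scheme for the \emph{orthotropic $p$-Laplace equation}
\begin{equation}
\pd_1f(\pd_1w)+\pd_2f(\pd_2w)=0.
\label{e12}
\end{equation}
For $p\ne2$, both equations degenerate wherever \emph{either} component of the gradient vanishes.

We shall determine how regular the discrete gradient $Du$ of a solution of \eqref{e11} on a square of side $2R$ must be, with constants \emph{independent of $R$}. For $p=2$, estimates of this kind go back to Courant, Friedrichs and Lewy \cite{CFL}. For $p\ne2$, Holopainen and Soardi \cite{HoSo} proved a Harnack inequality and deduced that positive entire solutions are constant; see also Adamowicz and Llorente \cite{AdLl}. These results concern $u$ itself. I know of no earlier H\"older estimate for $Du$ which is uniform in $R$, with any exponent.

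Much more is known about \eqref{e12}. Bousquet and Brasco \cite{BoBr} proved that solutions are $C^1$, and logarithmic moduli of continuity for the gradient were found in \cite{LiRi,Ricc}. The work closest to ours is that of Katgi \cite{Katg}, who proved for $p>2$ that solutions are $C^{1,1/(p-1)}$, as conjectured in \cite{BoBr}, and that $\pd_if(\pd_iw)$ is locally bounded. A version of \cite{Katg} also treats $p<2$ by duality. H\"older estimates for the gradient are proved by other methods in \cite{Plan}, and in higher dimensions in \cite{GLWZ}.

Our main results, Theorems \ref{t61} and \ref{t62} and Corollary \ref{c63}, give the optimal estimates on the lattice for every $p$. Write $p'=p/(p-1)$, and suppose that $u$ has oscillation at most $R$ on the square. In the concentric square of half the size, we show that $Du$ is bounded, and that
\[
|Du(x)-Du(y)|\le C\bigl(|x-y|/R\bigr)^{\alpha},\qquad
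\alpha=\min\bigl(\tfrac1{p-1},\tfrac p2\bigr),
\]
\emph{right down to neighbouring vertices}. When $p\ge2$, the currents through opposite edges at any vertex differ by at most $C/R$. When $p\le2$, the mixed second difference of $u$ is at most $C/R$. It follows that entire solutions of growth $o(|x|^{\min(2,p')})$ are affine. None of these exponents can be improved. The corresponding estimates for \eqref{e12} follow by letting $R\to\infty$. Our method is two-dimensional, and says nothing about $\Z^d$ for $d\ge3$.

The proof runs as follows. To a smooth solution $w$ of \eqref{e12} and $\la\in\R^2$ we attach the map
\[
Y_\la(x)=x-\la_1\bigl(f(\pd_1w),-f(\pd_2w)\bigr)-\la_2\bigl(\pd_2w,\pd_1w\bigr).
\]
It solves a first-order elliptic system, so the points where it takes a given value can be counted by a \emph{winding number}. Hence $Y_\la$ is injective for all small $\la$, and this bounds the increments of $\nabla w$. The injectivity is a form of Katgi's maximum principle for a nonlinear divided difference \cite[\S3]{Katg}. The technique of estimating solutions of a degenerate Cauchy--Riemann system by counting intersections with inverses of model solutions is used by Joyce \cite[\S5]{Joyc}. Here the inverse model solutions are the terms subtracted from $x$.

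On the lattice the argument breaks down. The elliptic system for $Y_\la$ comes from the chain rule, and the difference quotients of $f$ arising at a vertex and at an adjacent face need not be close to each other. We replace injectivity by \emph{injectivity on well-separated pairs of points}. In \S\ref{s4} we show that this property passes from one scale to the next, at the cost of shrinking the allowed set of $\la$ by a \emph{power of the mesh size}. In \S\ref{s5} we iterate along rectangles adapted to the degeneracy. The losses form a geometric series, so no constant factor is lost from scale to scale, and this is why we reach the endpoint exponents.

Comparison with the limiting equation at every scale is familiar from homogenization \cite{AvLi}, as is the summing of algebraic errors \cite{ArSm}. Rectangles depending on the slope are used for \eqref{e12} in \cite{Plan}. Section \ref{s6} treats $p<2$ by the classical device of conjugate functions, and gives the examples.

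\section{Background material}
\label{s2}

In \S\ref{s21} we introduce a class of difference equations containing the rescalings of \eqref{e11}, and in \S\ref{s22} we prove two elementary estimates for them. \emph{Until the end of \S\ref{s5} we fix $p\ge2$.}

\subsection{Lattices, laws and difference equations}
\label{s21}

For $x\in\R^2$ we write $|x|=\max(|x_1|,|x_2|)$, and we put $S_t=[-t,t]^2$. If $P$ is a $2\times2$ matrix, $\|P\|$ is the largest absolute value of its entries. Thus $|P\la|\le2\|P\||\la|$, and
\begin{equation}
|\la|\det P\le2\|P\|\,|P\la|.
\label{e21}
\end{equation}

\begin{dfn}
A \emph{law} is a continuous, strictly increasing function $F:\R\to\R$. Put $m(\tau)=\min(\tau,\tau^{p-1})$. For $K\ge1$, let $\cL(K)$ be the set of laws with
\[
K^{-1}m(\tau)\le F(t+\tau)-F(t)\le K\tau\qquad\text{for all $t\in\R$ and $\tau>0$.}
\]

Let $\Gamma=\de_1\Z\times\de_2\Z$ be a rectangular lattice, with \emph{mesh} $\de=\max(\de_1,\de_2)$. The ratio $\de_1/\de_2$ is arbitrary. For $v:\Gamma\to\R$ define
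\[
D_iv(x)=\de_i^{-1}\bigl(v(x+\de_ie_i)-v(x)\bigr),\qquad
\bD_iv(x)=D_iv(x-\de_ie_i),
\]
and $Dv=(D_1v,D_2v)$. Given laws $F_1,F_2$, we say that $v$ solves
\begin{equation}
\bD_1F_1(D_1v)+\bD_2F_2(D_2v)=0
\label{e22}
\end{equation}
\emph{in $S_t$} if \eqref{e22} holds at each point of $\Gamma\cap S_t$. We call $\si_j=F_j(D_jv)$ the \emph{currents}. A hat, as in $\hat v$ or $\hat\si_j$, denotes the continuous interpolant which is bilinear on each cell of $\Gamma$.
\end{dfn}

Equation \eqref{e11} is the case $\Gamma=\Z^2$ and $F_1=F_2=f$. The differential equation corresponding to \eqref{e22} is
\begin{equation}
\pd_1F_1(\pd_1w)+\pd_2F_2(\pd_2w)=0.
\label{e23}
\end{equation}

\subsection{A maximum principle and an energy estimate}
\label{s22}

\begin{lem}
\label{l22}
Suppose that $\de\le\frac18$ and that $v$ solves \eqref{e22} in $S_8$.
\begin{itemize}
\item[\rm(a)] On any closed rectangle $\Omega\subset S_7$ with sides parallel to the axes, $\hat\si_1$ and $\hat\si_2$ attain their maxima and minima on $\pd\Omega$.
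\item[\rm(b)] If $F_1,F_2\in\cL(K)$ and $|Dv|\le N$ on $\Gamma\cap S_8$, then for all $i,j$ we have
$\de_1\de_2\sum_{\Gamma\cap S_7}|D_i\si_j|^2\le C(K,N)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $i$ and put $z=D_iv$. As $F_j$ is strictly increasing, $D_i\si_j=c_jD_jz$ with $c_j>0$, where we take $c_j=1$ if $D_jz=0$. Applying $D_i$ to \eqref{e22} gives
\begin{equation}
\bD_1(c_1D_1z)+\bD_2(c_2D_2z)=0\qquad\text{on $\Gamma\cap S_{8-\de}$.}
\label{e24}
\end{equation}
So each value of $z$ is a mean, with positive weights, of the four neighbouring values.

By bilinearity, the maximum of $\hat\si_i$ on $\Omega$ is attained on $\pd\Omega$ or at an interior lattice point $x$. In the second case, since $\hat\si_i$ is linear on edges, $\si_i$ is at most $\si_i(x)$ at the four neighbours of $x$. The same then holds for $z$, so $z$ and $\si_i$ are constant on these five points. Repeating this along a row, we reach $\pd\Omega$. Minima are treated in the same way, and (a) follows.

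In (b) we have $c_j\le K$. Take a Lipschitz cut-off function $\zeta$, equal to 1 on $S_{29/4}$ and supported in $S_{15/2}$. Let $a_j$ and $z_j$ be the means of $\zeta^2$ and $z$ over the two points $x$ and $x+\de_je_j$. Then
\[
D_j(\zeta^2z)=a_jD_jz+z_jD_j(\zeta^2),\qquad |D_j(\zeta^2)|\le2a_j^{1/2}|D_j\zeta|.
\]
Multiplying \eqref{e24} by $\zeta^2z$, summing by parts and using the Cauchy--Schwarz inequality gives $\sum a_jc_j|D_jz|^2\le4KN^2\sum|D_j\zeta|^2$, where the sums run over $j$ and $\Gamma$. Since $|D_i\si_j|^2\le Kc_j|D_jz|^2$, this proves (b).
\end{proof}

\section{A family of maps attached to a solution}
\label{s3}

We now define the maps $Y_\la$ for general laws, and study them for smooth solutions of \eqref{e23}. When $F_1=F_2$, the matrix $P$ below is that of Katgi \cite[\S3]{Katg} up to normalization and the order of rows and columns, and Corollary \ref{c34} is essentially contained in \cite[\S4]{Katg}. We need two different laws, and a quantitative margin, so we give proofs.

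\subsection{Definition of the maps}
\label{s31}

\begin{dfn}
\label{d31}
Given laws $F_1,F_2$ and $\xi\in\R^2$, define
\[
\Phi(\xi)=\begin{pmatrix}F_1(\xi_1)&\xi_2\\-F_2(\xi_2)&\xi_1\end{pmatrix}.
\]
Let $U$ be an $\R^2$-valued function on a set $T\subset\R^2$. For $\la\in\R^2$, put
\[
Y_\la(x)=x-\Phi\bigl(U(x)\bigr)\la.
\]
We call $U$ \emph{$(\rho,\eta)$-separating on $T$} if $Y_\la(x)\ne Y_\la(y)$ whenever $|\la|\le\rho$ and $x,y\in T$ satisfy $|x-y|\ge\eta$. For $\rho<0$ this condition is empty.
\end{dfn}

If $U(x)=\xi$ and $U(y)=\xi'$, then $Y_\la(x)-Y_\la(y)=(x-y)-P\la$, where $P=\Phi(\xi)-\Phi(\xi')$. Observe that
\begin{equation}
\det P=\sum_{j=1}^2\bigl(F_j(\xi_j)-F_j(\xi'_j)\bigr)(\xi_j-\xi'_j),
\label{e31}
\end{equation}
which is positive unless $\xi=\xi'$.

\begin{lem}
\label{l32}
Let $F_1,F_2\in\cL(K)$, let $P$ be as above, and let $0<\rho\le1$. Suppose $z\in\R^2$ satisfies $z\ne P\la$ for all $|\la|\le\rho$. Then
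\begin{itemize}
\item[\rm(a)] $m\bigl(|\xi-\xi'|\bigr)\le2K^2|z|/\rho$; and
\item[\rm(b)] $|z-P\la|\ge c\,\ep\,m(|z|)$ whenever $\ep>0$ and $|\la|\le\rho-\ep$, where $c>0$ depends only on $p$ and $K$.
\end{itemize}
\end{lem}

\begin{proof}
Put $d=|\xi-\xi'|$. Then $\|P\|\le Kd$, and $\det P\ge K^{-1}d\,m(d)$ by \eqref{e31}. So \eqref{e21} gives
\begin{equation}
|P\mu|\ge m(d)|\mu|/2K^2\qquad\text{for all $\mu\in\R^2$.}
\label{e32}
\end{equation}
If $d>0$ then $z=P\la'$ for some $\la'$ with $|\la'|>\rho$, and (a) follows.

For (b), if $d\le|z|/4K$ then $|P\la|\le\frac12|z|$, so $|z-P\la|\ge\frac12|z|$, which is enough as $\ep\le1$. Otherwise, \eqref{e32} with $\mu=\la'-\la$ gives $|z-P\la|\ge\ep\,m(|z|/4K)/2K^2$.
\end{proof}

\subsection{Injectivity for smooth solutions}
\label{s32}

We use one fact about quasiregular maps. Let $Y$ be a smooth, nonconstant map from a connected open subset of $\R^2$ to $\R^2$, with $\|\nabla Y\|^2\le C\det\nabla Y$. By Stoilow factorization \cite[Th.~5.5.1]{AIM}, $Y$ is a holomorphic function composed with an orientation-preserving homeomorphism. So each solution of $Y(x)=b$ is isolated, and has positive index.

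\begin{prop}
\label{p33}
Let $F_1,F_2$ be smooth with $F_j'>0$, let $w$ be a smooth solution of \eqref{e23} near $S_t$, and define $Y_\la$ using $U=\nabla w$. Let $0<s<t$ and $\rho\ge0$. Suppose that $Y_\la(x)\ne Y_\la(y)$ for all $x\in\pd S_t$, $y\in S_s$ and $|\la|\le\rho$. Then $Y_\la$ is injective on $S_s$ for all $|\la|\le\rho$.
\end{prop}

\begin{proof}
Write $Y_\la=(Y^1,Y^2)$, and $F_j'$ for $F_j'(\pd_jw)$. Then
\[
Y^1=x_1-\la_1F_1(\pd_1w)-\la_2\pd_2w,\qquad Y^2=x_2+\la_1F_2(\pd_2w)-\la_2\pd_1w.
\]
Differentiating and using \eqref{e23} gives
\[
\pd_1Y^1=\pd_2Y^2\qquad\text{and}\qquad F_2'\,\pd_2Y^1+F_1'\,\pd_1Y^2=0.
\]
Hence $\det\nabla Y_\la=(\pd_1Y^1)^2+(F_2'/F_1')(\pd_2Y^1)^2$, and $Y_\la$ is quasiregular on a neighbourhood of $S_t$.

Fix $y\in S_s$. The maps $Y_{\theta\la}-Y_{\theta\la}(y)$ for $\theta\in[0,1]$ have no zeroes on $\pd S_t$. So they all have the same winding number about 0 along $\pd S_t$, and taking $\theta=0$ shows that it is 1. Therefore $Y_\la$ is nonconstant, and $y$ is the only zero of $Y_\la-Y_\la(y)$ in $S_t$.
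\end{proof}

\begin{cor}
\label{c34}
Let $F_1,F_2\in\cL(K)$ be smooth with $F_j'>0$, and let $w$ be a smooth solution of \eqref{e23} near $S_4$ with $|\nabla w|\le N$ on $S_4$, where $N\ge1$. Then
\[
|\nabla w(x)-\nabla w(y)|\le C(p,K,N)\,|x-y|^{1/(p-1)}\qquad\text{for $x,y\in S_3$.}
\]
\end{cor}

\begin{proof}
Take $\rho=1/8KN$. For all pairs of points in $S_4$ we have $\|P\|\le2KN$, so that $|P\la|\le\frac12$ when $|\la|\le\rho$. Thus Proposition \ref{p33} applies with $s=3$ and $t=4$. Now use Lemma \ref{l32}(a) with $z=x-y$.
\end{proof}

\section{Propagating separation on the lattice}
\label{s4}

\subsection{The main result}
\label{s41}

The next theorem is our lattice substitute for Proposition \ref{p33}.

\begin{thm}
\label{t41}
Let $K,N\ge1$, and put $\gamma=1/8(p-1)^2$. There exists $C_0>0$, depending only on $p,K,N$, with the following property.

Let $\Gamma$ have mesh $\de\le\frac18$, let $F_1,F_2\in\cL(K)$, and let $v$ solve \eqref{e22} in $S_8$, with $|Dv|\le N$ on $\Gamma\cap S_8$. Suppose that $Dv$ is $(\rho,\frac12)$-separating on $\Gamma\cap S_8$, where $0<\rho\le1$. Then $Dv$ is $(\rho-C_0\de^\gamma,\frac1{128})$-separating on $\Gamma\cap S_1$.
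\end{thm}

In \S\ref{s42} we construct a smooth solution $w$ whose currents are close to those of $v$ in $L^2$, and in \S\ref{s43} we show that $\nabla w$ is close to $Dv$ \emph{pointwise}. The theorem is deduced in \S\ref{s44}. Throughout the section $v$ is as in Theorem \ref{t41}, and constants $C,c>0$ depend only on $p,K,N$. Subtracting constants from the laws, we may suppose that $F_j(0)=0$.

\subsection{A smooth comparison solution}
\label{s42}

\begin{dfn}
Let $\varrho_\de$ be a nonnegative mollifier supported in $[-\de,\de]$, and put $\ti F_j(t)=(F_j*\varrho_\de)(t)+\de t$. Then $\ti F_j$ is smooth and lies in $\cL(2K)$, with
\begin{equation}
\de\le\ti F_j'\le2K\qquad\text{and}\qquad|\ti F_j(t)-F_j(t)|\le(K+|t|)\de.
\label{e41}
\end{equation}
Let $w\in\hat v+W^{1,2}_0(S_6)$ be the weak solution of \eqref{e23} for the laws $\ti F_1,\ti F_2$. It exists as the minimizer of a uniformly convex functional. It is smooth in the interior of $S_6$, by difference quotients, the De Giorgi--Nash theorem and Schauder theory \cite[\S6, \S8]{GiTr}. Write $\ti\si_j=\ti F_j(\pd_jw)$.
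\end{dfn}

\begin{prop}
\label{p43}
We have $\|\nabla w\|_{L^2(S_6)}\le C$, $\|\nabla\hat\si_j\|_{L^2(S_6)}\le C$ and $\|\hat\si_j-\ti\si_j\|_{L^2(S_6)}\le C\de^{1/2}$.
\end{prop}

\begin{proof}
The bound for $\nabla\hat\si_j$ follows from Lemma \ref{l22}(b). Define a vector field $(J_1,J_2)$ by
\[
J_j(y)=\si_j(x-\de_je_j)+(y_j-x_j)\bD_j\si_j(x)
\quad\text{for $y\in x+[0,\de_1)\times[0,\de_2)$, $x\in\Gamma$.}
\]
Its normal components are continuous across the edges of cells. So by \eqref{e22} it is weakly divergence-free on $S_6$.

On a cell, $\pd_j\hat v$ lies between the values of $D_jv$ on the two edges parallel to $e_j$, and so $F_j(\pd_j\hat v)$ lies between the corresponding values of $\si_j$. Thus $J_j$, $\hat\si_j$ and $F_j(\pd_j\hat v)$ differ from each other by at most a sum of boundedly many terms $\de|D_i\si_j|$, evaluated at nearby lattice points. Lemma \ref{l22}(b) and \eqref{e41} give
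\begin{equation}
\|J_j-\ti F_j(\pd_j\hat v)\|_{L^2(S_6)}+\|\hat\si_j-\ti F_j(\pd_j\hat v)\|_{L^2(S_6)}\le C\de.
\label{e42}
\end{equation}

Put $d_j=\pd_jw-\pd_j\hat v$. Since $(\ti\si_1,\ti\si_2)$ and $(J_1,J_2)$ are both divergence-free,
\[
I:=\sum_j\int_{S_6}\bigl(\ti\si_j-\ti F_j(\pd_j\hat v)\bigr)d_j
=\sum_j\int_{S_6}\bigl(J_j-\ti F_j(\pd_j\hat v)\bigr)d_j\le C\de\|d\|_{L^2}.
\]
The $j^{\rm th}$ integrand in $I$ is at least $(d_j^2-1)/2K$, because $\tau m(\tau)\ge\tau^2-1$. Hence $\|d\|_{L^2}\le C$ and $I\le C\de$. The same integrand is also at least $|\ti\si_j-\ti F_j(\pd_j\hat v)|^2/2K$. Together with \eqref{e42}, this proves the proposition.
\end{proof}

\subsection{Pointwise estimates}
\label{s43}

We combine $W^{1,2}$ bounds with maximum principles, as Lindqvist and Ricciotti \cite{LiRi} do for \eqref{e12}.

\begin{lem}
\label{l44}
We have $\|\nabla\ti\si_j\|_{L^2(S_5)}\le C$, and $\|\nabla w\|_{C^{0,1/(p-1)}(S_3)}\le C$.
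\end{lem}

\begin{proof}
Each $\pd_iw$ satisfies $\sum_j\pd_j\bigl(\ti F_j'(\pd_jw)\,\pd_j\pd_iw\bigr)=0$. Caccioppoli's inequality, \eqref{e41} and Proposition \ref{p43} give
\[
\sum_{i,j}\int_{S_5}\ti F_j'(\pd_jw)|\pd_i\pd_jw|^2\le C.
\]
As $\ti F_j'\le2K$, the first bound follows. So there exists $t\in(4,5)$ such that $\ti\si_1,\ti\si_2$ are bounded by $C$ in $W^{1,2}(\pd S_t)$, and hence in $C^0(\pd S_t)$. Since $\ti F_j\in\cL(2K)$, we get $|\nabla w|\le C$ on $\pd S_t$. By the maximum principle for $\pd_iw$ this bound holds on $S_t$, and Corollary \ref{c34} gives the second estimate.
\end{proof}

\begin{prop}
\label{p45}
At all points of $\Gamma\cap S_2$ we have
\[
|\si_j-\ti\si_j|+|D_jv-\pd_jw|\le C\de^\gamma.
\]
\end{prop}

\begin{proof}
Put $\phi=\hat\si_j-\ti\si_j$. On each horizontal segment $\ell$ crossing $S_3$ we have $\max_\ell\phi^2\le\int_\ell\bigl(\phi^2+2|\phi||\pd_1\phi|\bigr)$. Integrating over these segments and using Proposition \ref{p43} and Lemma \ref{l44} shows that
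\[
\int_{-3}^3\max_{|y_1|\le3}\phi(y_1,y_2)^2\,dy_2\le C\de^{1/2}.
\]
So every subinterval of $[-3,3]$ of length $\de^{1/4}$ contains a value of $y_2$ for which $|\phi|\le C\de^{1/8}$ on the whole segment. The same holds for vertical segments.

Hence each $x\in\Gamma\cap S_2$ lies in a rectangle $\Omega\subset S_3$, with sides of length at most $2\de^{1/4}$, such that $|\phi|\le C\de^{1/8}$ on $\pd\Omega$. By Lemmas \ref{l22}(a) and \ref{l44},
\[
|\si_j(x)-\ti\si_j(x)|\le\max_{\pd\Omega}|\phi|+\osc_\Omega\ti\si_j\le C\de^{1/8(p-1)}.
\]
By \eqref{e41}, the same bound holds for $|\ti F_j(D_jv)-\ti F_j(\pd_jw)|$ at $x$. As $\ti F_j\in\cL(2K)$, this gives $|D_jv-\pd_jw|\le C\de^\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t41}}
\label{s44}

Let $Y_\la$ be the maps of Definition \ref{d31} for $Dv$ and $F_1,F_2$, and $\ti Y_\la$ those for $\nabla w$ and $\ti F_1,\ti F_2$. For $x\in S_2$, let $x'\in\Gamma$ be obtained by rounding each coordinate of $x$ towards zero. By Lemma \ref{l44} and Proposition \ref{p45}, there exists $C_1$ such that
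\begin{equation}
|\ti Y_\la(x)-Y_\la(x')|\le C_1\de^\gamma\qquad\text{for $x\in S_2$ and $|\la|\le1$.}
\label{e43}
\end{equation}
Let $c$ be the constant of Lemma \ref{l32}(b) for $\cL(2K)$. Put $\ep=C_2\de^\gamma$, where $C_2=3C_1/\bigl(c\,m(\frac1{128})\bigr)$. We may suppose that $2\ep\le\rho$.

Let $x\in\pd S_2$, $y\in S_1$ and $|\la|\le\rho-\ep$. Then $|x'-y'|\ge\frac12$, so our hypothesis and Lemma \ref{l32}(b) give $|Y_\la(x')-Y_\la(y')|\ge3C_1\de^\gamma$. Hence $\ti Y_\la(x)\ne\ti Y_\la(y)$ by \eqref{e43}. Proposition \ref{p33} now shows that $\ti Y_\la$ is injective on $S_1$ for all $|\la|\le\rho-\ep$.

Next let $x,y\in\Gamma\cap S_1$ with $|x-y|\ge\frac1{128}$, and let $|\la|\le\rho-2\ep$. Lemma \ref{l32}(b), applied this time to $\nabla w$, gives $|\ti Y_\la(x)-\ti Y_\la(y)|\ge3C_1\de^\gamma$. So $Y_\la(x)\ne Y_\la(y)$ by \eqref{e43}, and the theorem holds with $C_0=2C_2$. \qed

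\section{A priori estimates when $p\ge2$}
\label{s5}

\subsection{The main result}
\label{s51}

We return to $\Z^2$. For an integer $R\ge1$ put $Q_R=\Z^2\cap S_R$, and use the same notation for real $R$. We call $u$ \emph{$p$-harmonic on $Q_R$} if it is defined on $Q_{R+1}$ and satisfies \eqref{e11} at each point of $Q_R$. Its current is $Ju=\bigl(f(D_1u),f(D_2u)\bigr)$.

\begin{thm}
\label{t51}
Let $p\ge2$. There exists $C>0$, depending only on $p$, such that if $u$ is $p$-harmonic on $Q_R$ with $|Du|\le L$ on $Q_R$, then for all $x\in Q_R$ we have
\begin{align}
|Du(x)-Du(0)|&\le CL\bigl(|x|/R\bigr)^{1/(p-1)},\label{e51}\\
|Ju(x)-Ju(0)|&\le CL^{p-1}\bigl(|x|/R\bigr)^{p'/2},\label{e52}\\
\text{and}\quad|\bD_1f(D_1u)(0)|=|\bD_2f(D_2u)(0)|&\le CL^{p-1}/R.\label{e53}
\end{align}
\end{thm}

We define a sequence of rescalings of $u$ in \S\ref{s52}, apply Theorem \ref{t41} to each in turn in \S\ref{s53}, and read off the estimates in \S\ref{s54}. By homogeneity we take $L=1$. In this section constants depend only on $p$, unless otherwise stated.

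\subsection{A family of rescalings}
\label{s52}

\begin{dfn}
\label{d52}
Put $A=Du(0)$ and $\kappa=2^{-4-p/2}$. For $E\in(0,1]$ and $i=1,2$, define $h_i,k_i,r_i>0$ by
\begin{equation}
(|A_i|+h_i)^{p-2}h_i^2=E,\qquad k_i=E/h_i,\qquad r_i=\kappa Rk_i.
\label{e54}
\end{equation}
Let $\Gamma=r_1^{-1}\Z\times r_2^{-1}\Z$. For $x\in Q_{R+1}$ write $\check x=(x_1/r_1,x_2/r_2)$, and set
\[
v(\check x)=\frac{u(x)-A\cdot x}{\kappa RE},\qquad
F_i(t)=\frac{f(A_i+h_it)-f(A_i)}{k_i}.
\]
Since $h_ir_i=\kappa RE$, we have
\begin{equation}
D_iu(x)=A_i+h_iD_iv(\check x),\qquad f\bigl(D_iu(x)\bigr)=f(A_i)+k_i\si_i(\check x).
\label{e55}
\end{equation}
As $r_1/k_1=r_2/k_2$, the function $v$ satisfies \eqref{e22}. Also $Dv(0)=0$ and $F_i(0)=0$.
\end{dfn}

Here $h_i$ and $k_i$ are the expected variations of the slope and the current over a rectangle with sides of order $r_1,r_2$. When $E=1$ we have $2^{1-p/2}\le h_i\le1$, so that $1\le k_i\le2^{p/2-1}$. Differentiating \eqref{e54} shows that $d\log E/d\log h_i$ lies in $[2,p]$. So $h_i$ increases with $E$, and
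\begin{equation}
\text{dividing $E$ by 64 divides $k_i$ and $r_i$ by a factor in $[8,64]$.}
\label{e56}
\end{equation}
In particular $8r_i\le\frac14R$ for all $E$, and $v$ solves \eqref{e22} in $S_8$.

\begin{lem}
\label{l53}
The laws $F_i$ of Definition \ref{d52} have the following properties.
\begin{itemize}
\item[\rm(a)] $|F_i(t)|\le C\max(1,|t|)^{p-1}$ for all $t$, and $|F_i(t)|\ge c|t|$ for $|t|\ge1$.
\item[\rm(b)] For each $N\ge1$ there exists $K$, depending only on $p$ and $N$, such that $F_i$ agrees on $[-N,N]$ with an element of $\cL(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the index $i$. As $k=(|A|+h)^{p-2}h$, we have $F'(t)\le(p-1)\max(1,|t|)^{p-2}$, which gives the upper bounds. The standard inequality $f(b)-f(a)\ge c(|a|+|b|)^{p-2}(b-a)$ for $a<b$ gives
\[
F(t)-F(s)\ge c\Bigl(\frac{|A+hs|+|A+ht|}{|A|+h}\Bigr)^{p-2}(t-s)\qquad\text{for $s<t$.}
\]
If one of $s,t$ is zero and $t-s\ge1$, the numerator is at least $\max(|A|,h)$. This proves (a).

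Let $|s|,|t|\le N$. If $|A|\ge2Nh$ the fraction is at least $\frac13$, and otherwise it is at least $(t-s)/(2N+1)$. In both cases $F(t)-F(s)\ge c(p,N)(t-s)^{p-1}$. For (b), extend $F|_{[-N,N]}$ to $\R$ with slope 1.
\end{proof}

The separation property by itself bounds the rescaled gradient.

\begin{lem}
\label{l54}
There exists $N\ge1$, depending only on $p$, such that if $\Gamma$ has mesh at most $\frac18$ and $Dv$ is $(\kappa,\frac12)$-separating on $\Gamma\cap S_8$, then $|D_iv|\le N$ and $|\si_i|\le N$ on $\Gamma\cap S_8$.
\end{lem}

\begin{proof}
Let $z\in\Gamma$ with $\frac12\le|z|\le8$, and suppose $\xi=Dv(z)\ne0$. Put $P=\Phi(\xi)=\Phi(\xi)-\Phi(Dv(0))$. Then $z=P\la$ for some $|\la|>\kappa$, so $\det P\le16\|P\|/\kappa$ by \eqref{e21}. Choose $j$ with $\|P\|=\max\bigl(|\xi_j|,|F_j(\xi_j)|\bigr)$. By \eqref{e31} we have $|\xi_j||F_j(\xi_j)|\le\det P$, and hence $\min\bigl(|\xi_j|,|F_j(\xi_j)|\bigr)\le16/\kappa$. Lemma \ref{l53}(a) now gives $\|P\|\le C$.

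The bound on $\si_i$ extends to $|z|<\frac12$ by Lemma \ref{l22}(a) with $\Omega=S_1$. The bound on $D_iv$ then follows from Lemma \ref{l53}(a).
\end{proof}

\subsection{Iterating over the scales}
\label{s53}

Fix $N$ as in Lemma \ref{l54}, then $K$ as in Lemma \ref{l53}(b), and then $C_0$ as in Theorem \ref{t41}. Choose $\de_*\in(0,\frac18]$ with $C_0\de_*^\gamma\le(1-8^{-\gamma})\kappa$. For $n\ge0$, write $v^n,\Gamma^n,h_i^n,k_i^n,r_i^n$ for the objects of Definition \ref{d52} with $E=64^{-n}$. Let $\de^{(n)}=1/\min(r_1^n,r_2^n)$ be the mesh of $\Gamma^n$. By \eqref{e56}, $\de^{(n+1)}/\de^{(n)}$ lies in $[8,64]$.

\begin{prop}
\label{p55}
Suppose $\de^{(n)}\le\de_*$. Then for all $x\in\Z^2$ with $|x_1|\le8r_1^n$ and $|x_2|\le8r_2^n$, and for $i=1,2$, we have
\[
|D_iu(x)-A_i|\le Nh_i^n\qquad\text{and}\qquad\bigl|f(D_iu(x))-f(A_i)\bigr|\le Nk_i^n.
\]
\end{prop}

\begin{proof}
Put $\rho_n=2\kappa-C_0\sum_{l<n}(\de^{(l)})^\gamma$. By the choice of $\de_*$, we have $\rho_n\ge\kappa$ whenever $\de^{(n)}\le\de_*$. We claim that for all such $n$,
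\begin{equation}
\text{$Dv^n$ is $(\rho_n,\tfrac12)$-separating on $\Gamma^n\cap S_8$.}
\label{e57}
\end{equation}
The proposition then follows from Lemma \ref{l54} and \eqref{e55}.

When $n=0$, the bounds $|Du|\le1$, $h_i\ge2^{1-p/2}$ and $k_i\ge1$ give $\|P\|\le2^{p/2}$ for all pairs of points. So $|P\la|\le\frac14$ for $|\la|\le2\kappa$, and \eqref{e57} holds.

Suppose that \eqref{e57} holds for $n$, and that $\de^{(n+1)}\le\de_*$. By Lemma \ref{l54}, $|Dv^n|\le N$ on $\Gamma^n\cap S_8$. So by Lemma \ref{l53}(b) we can replace the laws by elements of $\cL(K)$, without changing the maps $Y_\la$ there. The equation at a point also involves the slopes at its left and lower neighbours. These lie in $S_8$ for points of $S_{8-\de^{(n)}}$, and the proofs in \S\ref{s22} and \S\ref{s4} use the equation only at such points. Thus Theorem \ref{t41} shows that $Dv^n$ is $(\rho_{n+1},\frac1{128})$-separating on $\Gamma^n\cap S_1$.

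It remains to change scale. Let $Y_\la$ be the maps for $Du$ with the laws $f,f$, and $Y^n_\mu$ those for $Dv^n$. Using \eqref{e54} and \eqref{e55}, we find that
\[
Y^n_\mu(\check x)=\begin{pmatrix}r_1^n&0\\0&r_2^n\end{pmatrix}^{-1}\bigl(Y_\la(x)-Y_\la(0)\bigr)
\qquad\text{when $\la=\kappa R\,(\mu_1,\omega_n\mu_2)$,}
\]
where
\[
\omega_n=\frac{k_1^n}{h_2^n}=\frac{k_2^n}{h_1^n}=\bigl((|A_1|+h_1^n)(|A_2|+h_2^n)\bigr)^{(p-2)/2}.
\]
As $p\ge2$, we have $\omega_{n+1}\le\omega_n$. So each $\la$ which corresponds to some $|\mu|\le\rho_{n+1}$ at level $n+1$ also corresponds to some $|\mu|\le\rho_{n+1}$ at level $n$. By \eqref{e56}, two points of $S_8$ at distance at least $\frac12$ at level $n+1$ become two points of $S_1$ at distance at least $\frac1{128}$ at level $n$. Hence \eqref{e57} holds for $n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{t51}}
\label{s54}

Let $d\ge1$. We prove \eqref{e51} and \eqref{e52} for $|x|=d$, and \eqref{e53} by taking $d=1$. If $d>\kappa\de_*R$, all three follow from $|Du|\le1$. Otherwise $r_i^0\ge\kappa R\ge d/\de_*$, and we let $n$ be the largest integer with $\min(r_1^n,r_2^n)\ge d/\de_*$. Proposition \ref{p55} then applies to all $x$ with $|x|\le d$.

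Drop the index $n$, and suppose by symmetry that $k_1\le k_2$. By the choice of $n$ and \eqref{e56}, we have $k_1\le Cd/R$. From \eqref{e54} we get $h_2\le h_1$ and $h_1^{p-1}\le k_1$. So
\[
h_2\le h_1\le C(d/R)^{1/(p-1)},
\]
which gives \eqref{e51}. Also $E=h_1k_1\le k_1^{p'}$, and $k_2^2=(|A_2|+h_2)^{p-2}E\le2^{p-2}E$. So
\[
k_1\le k_2\le C(d/R)^{p'/2},
\]
which gives \eqref{e52}. Finally, with $d=1$ and $x=-e_1$ we obtain
\[
|\bD_1f(D_1u)(0)|\le Nk_1\le C/R.
\]
By \eqref{e11}, $\bD_2f(D_2u)(0)$ has the same absolute value, and \eqref{e53} follows. \qed

\section{Interior estimates for all $p$}
\label{s6}

\subsection{The main results}
\label{s61}

From now on $1<p<\infty$, and we write
\[
\alpha=\min\bigl(\tfrac1{p-1},\tfrac p2\bigr)\qquad\text{and}\qquad\beta=\min\bigl(p-1,\tfrac{p'}2\bigr).
\]

\begin{thm}
\label{t61}
There exists $C>0$, depending only on $p$, with the following property. Let $R\ge1$ be an integer, let $u$ be $p$-harmonic on $Q_R\subset\Z^2$, and put $M=R^{-1}\osc_{Q_{R+1}}u$. Then for all $x,y\in Q_{R/2}$ we have $|Du(x)|\le CM$,
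\begin{align}
|Du(x)-Du(y)|&\le CM\bigl(|x-y|/R\bigr)^\alpha,\label{e61}\\
\text{and}\quad|Ju(x)-Ju(y)|&\le CM^{p-1}\bigl(|x-y|/R\bigr)^\beta.\label{e62}
\end{align}
Neither $\alpha$ nor $\beta$ can be replaced by a larger number.
\end{thm}

For one particular second difference, we get the full power of $R$.

\begin{thm}
\label{t62}
In the situation of Theorem \ref{t61}, for all $x\in Q_{R/2}$ we have
\begin{alignat}{2}
|\bD_1f(D_1u)(x)|=|\bD_2f(D_2u)(x)|&\le CM^{p-1}/R&\qquad&\text{if $p\ge2$,}\label{e63}\\
|D_1D_2u(x)|&\le CM/R&&\text{if $p\le2$.}\label{e64}
\end{alignat}
Both bounds are attained, up to the value of $C$, for every $R$.
\end{thm}

\begin{cor}
\label{c63}
Let $u$ be $p$-harmonic on $\Z^2$, with $u(x)=o\bigl(|x|^{\min(2,p')}\bigr)$ as $|x|\to\infty$. Then $u$ is affine. This is false with $O$ in place of $o$.
\end{cor}

The estimates and the Liouville property are proved in \S\ref{s62} and \S\ref{s63}. In \S\ref{s64} we apply them to the convergence of the difference scheme, and \S\ref{s65} proves the statements about sharpness.

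\subsection{Conjugate functions}
\label{s62}

Let $u$ be $p$-harmonic on $Q_R$, where $R\ge2$. Equation \eqref{e11} is exactly the compatibility condition for the existence of $u^*:Q_R\to\R$ with
\begin{equation}
D_1u^*(x)=f\bigl(D_2u(-x)\bigr),\qquad D_2u^*(x)=-f\bigl(D_1u(-x)\bigr)
\label{e65}
\end{equation}
along the edges of $Q_R$. The inverse of $f$ is $f^*(t)=|t|^{p'-2}t$. Therefore
\begin{equation}
\bD_1f^*(D_1u^*)(x)=-D_1D_2u(-x)=-\bD_2f^*(D_2u^*)(x),
\label{e66}
\end{equation}
and $u^*$ is $p'$-harmonic on $Q_{R-1}$. Up to signs and reflections, conjugation exchanges the gradient and the current.

\begin{prop}
\label{p64}
Let $u$ be $p$-harmonic on $Q_R$ with $|Du|\le L$ on $Q_R$, where $R\ge2$. Then \eqref{e61} and \eqref{e62} hold for $x\in Q_R$ and $y=0$, and \eqref{e63} and \eqref{e64} hold for $x=0$, in each case with $L$ in place of $M$.
\end{prop}

\begin{proof}
For $p\ge2$, the estimates \eqref{e61}--\eqref{e63} are Theorem \ref{t51}. For $p\le2$, apply Theorem \ref{t51} to $u^*$ on $Q_{R-1}$, with exponent $p'\ge2$ and gradient bound $L^{p-1}$. As $1/(p'-1)=p-1$, equations \eqref{e65} and \eqref{e66} turn \eqref{e51}, \eqref{e52} and \eqref{e53} into \eqref{e62}, \eqref{e61} and \eqref{e64} respectively. The case $|x|=R$ is trivial.
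\end{proof}

\subsection{Proof of the estimates}
\label{s63}

We first bound the gradient. Put $O=\osc_{Q_{R+1}}u$, and $d(x)=R+1-|x|$ for $x\in Q_R$. Let $\Lambda$ be the maximum of $d(x)|Du(x)|$, attained at $x$ say, and write $d=d(x)$ and $n=\lfloor d/2\rfloor$. Then $x+Q_n\subset Q_R$, and $|Du|\le2\Lambda/d$ on $x+Q_n$. Choose $\ep\in(0,\frac12]$ with $2C\ep^\alpha\le\frac12$, where $C$ is the constant of Proposition \ref{p64}.

If $\ep n<1$, then $\Lambda\le dO\le(2/\ep+1)O$. Otherwise $n\ge2$, and $l=\lfloor\ep n\rfloor$ is at least $\ep d/6$. Compare $D_iu(x)$ with its mean over the $l$ edges from $x$ to $x+le_i$. Proposition \ref{p64} gives
\[
|D_iu(x)|\le\frac{|u(x+le_i)-u(x)|}{l}+\frac{\Lambda}{2d}\le\frac{6O}{\ep d}+\frac{\Lambda}{2d}.
\]
So $\Lambda\le12O/\ep$ in both cases, and $|Du|\le CM$ on $Q_{3R/4}$.

If $R\ge8$, we apply Proposition \ref{p64} to the square of radius $\lfloor R/4\rfloor$ about each point of $Q_{R/2}$. This gives \eqref{e63} and \eqref{e64}, and also \eqref{e61} and \eqref{e62} when $|x-y|\le R/4$. The remaining cases, where $|x-y|>R/4$ or $R<8$, follow from the gradient bound and from $|Du|\le O$.

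In Corollary \ref{c63}, fix $x,y$ and let $R\to\infty$. If $p\ge2$ then $M=o(R^{1/(p-1)})$, and \eqref{e61} gives $Du(x)=Du(y)$. If $p\le2$ then $M=o(R)$, and \eqref{e62} gives $Ju(x)=Ju(y)$. In both cases $u$ is affine.

\subsection{Convergence of the discrete gradients}
\label{s64}

\begin{prop}
\label{p65}
Let $\phi\in C^1(S_1)$, and let $w$ minimize $\mathcal E(w)=\int_{S_1}\bigl(|\pd_1w|^p+|\pd_2w|^p\bigr)$ in $\phi+W^{1,p}_0(S_1)$. Let $u_R$ be $p$-harmonic on $Q_{R-1}$, with $u_R(x)=R\phi(x/R)$ for $|x|=R$. Then for each $\theta<1$,
\[
\max_{x\in Q_{\theta R}}\bigl|Du_R(x)-\nabla w(x/R)\bigr|\to0\qquad\text{as $R\to\infty$.}
\]
\end{prop}

\begin{proof}
Let $w_R$ be the bilinear interpolant of $x\mapsto u_R(Rx)/R$ on $S_1$. By convexity, $\mathcal E(w_R)$ is at most $R^{-2}$ times the discrete energy of $u_R$ on the edges of $Q_R$. Now $u_R$ minimizes this energy for its boundary values. Comparing it with samples of $\phi+\psi$, for $\psi$ smooth and compactly supported in the interior, gives $\limsup\mathcal E(w_R)\le\mathcal E(\phi+\psi)$. Hence $\limsup\mathcal E(w_R)\le\mathcal E(w)$.

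The interpolants of $\phi$ converge to $\phi$ in $W^{1,p}$, so every weak limit of the $w_R$ lies in $\phi+W^{1,p}_0(S_1)$. By lower semicontinuity and strict convexity, $w_R$ converges weakly to $w$. By the maximum principle $\osc u_R=O(R)$. So Theorem \ref{t61} shows that the interpolants of $x\mapsto Du_R(Rx)$ are locally bounded and equicontinuous in the interior of $S_1$, and differ from $\nabla w_R$ by $O(R^{-\alpha})$ locally. They therefore converge locally uniformly to $\nabla w$.
\end{proof}

\subsection{Examples}
\label{s65}

Choose $g:\Z\to\R$ with $g(n+1)-g(n)=f^*(n)$, and put
\[
u(x)=g(x_1)-g(x_2).
\]
Then $Ju=(x_1,-x_2)$, so $u$ is $p$-harmonic on $\Z^2$. It grows like $|x|^{p'}$, and $M$ is comparable to $R^{1/(p-1)}$. As $D_1u(e_1)-D_1u(0)=1$ and $\bD_1f(D_1u)=1$, this example shows for $p\ge2$ that $\alpha$, \eqref{e63} and Corollary \ref{c63} are sharp.

The function $u(x)=x_1x_2$ is also $p$-harmonic, with $M$ comparable to $R$. It has $Ju=\bigl(f(x_2),f(x_1)\bigr)$ and $D_1D_2u=1$. For $p\le2$ it shows that $\beta$, \eqref{e64} and Corollary \ref{c63} are sharp.

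It remains to treat $\beta$ for $p>2$, and $\alpha$ for $p<2$. Let $p>2$ and $0<\mu\le p$, and define
\[
\Psi(\xi)=\bigl(f(\xi_1)+\mu\xi_2,\;-f(\xi_2)+\mu\xi_1\bigr).
\]
This is a $C^1$ map with symmetric derivative, and Jacobian $-f'(\xi_1)f'(\xi_2)-\mu^2<0$. It is proper, as $\xi_1\Psi_1-\xi_2\Psi_2=|\xi_1|^p+|\xi_2|^p$. So it is a diffeomorphism of $\R^2$, and $\Psi^{-1}=\nabla w$ for some $C^2$ function $w$. The same identity bounds $\nabla w$ locally, uniformly in $\mu$. Inverting $\nabla\Psi$ shows that $w$ satisfies \eqref{e12}.

For $t\in(0,1)$, put $s=t^{p/2}$ and $\mu=\bigl(1-f(1-s)\bigr)/t$, so that $s\le\mu t\le(p-1)s$. Let $x=\Psi(1,0)$ and $y=\Psi(1-s,t)$. These points lie in $S_p$, and have $x_1=y_1$. Moreover
\[
|x-y|=t^{p-1}+\mu s\le p\,t^{p-1},\qquad
f\bigl(\pd_1w(x)\bigr)-f\bigl(\pd_1w(y)\bigr)=\mu t\ge t^{p/2}.
\]
Apply Proposition \ref{p65} with $\phi(z)=w(16pz)/16p$, which is its own minimizer. The resulting $u_R$ have $M\le C$, uniformly in $t$. If \eqref{e62} held with an exponent $\beta'$, letting $R\to\infty$ would give $t^{p/2}\le Ct^{(p-1)\beta'}$ for all small $t$. Hence $\beta'\le p'/2$.

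Finally, the conjugates of these $u_R$ on $Q_{R/3}$ are $p'$-harmonic and have uniformly bounded gradients. By \eqref{e65}, they show that for the exponent $p'<2$, equation \eqref{e61} fails with any power greater than $p'/2$. This completes the proofs of Theorems \ref{t61} and \ref{t62} and Corollary \ref{c63}.

\end{document}
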